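\documentclass{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Inv}{T}
\DeclareMathOperator{\Orth}{S}
\newcommand{\aG}{{\rm a}_G}
\newcommand{\IA}{\mathbb{A}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\IG}{\mathbb{G}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Kn}{\mathrm{K3}^{[n]}}

\theoremstyle{plain}
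\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Hodge numbers of fixed loci]{Hodge numbers of fixed loci on irreducible holomorphic symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a cyclic group acting purely non-symplectically on an irreducible holomorphic symplectic manifold $X$. We show that the Hodge numbers of the fixed locus $X^G$ are equivariant birational invariants. The main result is a product formula for these Hodge numbers when $X$ is a deformation of the Hilbert scheme of $n$ points on a K3 surface and $G$ has odd prime order $p$ not dividing $n-1$. It involves only the rank and the discriminant of the coinvariant lattice, and covers all but three of the twenty-five possible pairs (order, rank). If $p$ divides $n-1$, it still computes the $\chi_y$-genus. As an application we count the connected components of $X^G$. The proof uses integration over local fields and Tate duality.
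\end{abstract}

\maketitle

\section{Introduction}

The topology of the fixed locus of a non-symplectic automorphism of prime order of a K3 surface can be read off from its invariant lattice (see Artebani--Sarti--Taki~\cite{AST}). Boissi\`ere--Nieper-Wi{\ss}kirchen--Sarti~\cite{BNS} started the corresponding programme in higher dimension. For a group $G$ of prime order $3\leq p\leq 19$, $p\neq5$, acting on a fourfold $X$ of $\mathrm{K3}^{[2]}$-type, they computed the total dimension of $H^*(X^G,\IF_p)$ from two lattice invariants. The lattices attached to non-symplectic actions of odd prime order have since been classified, for fourfolds by Boissi\`ere--Camere--Sarti~\cite{BCS} and in higher dimension by Camere--Cattaneo~\cite{CC} and Brandhorst--Cattaneo~\cite{BC}.

Much less is known about the fixed loci of these actions (for symplectic ones, see Kamenova--Mongardi--Oblomkov~\cite{KMO}). There are two difficulties. The formulas of Smith theory add up the Betti numbers, so they do not even say whether $X^G$ is connected. Moreover the lattices do not determine $X^G$: there are two actions of order three on fourfolds with the same lattices and different fixed loci~\cite{BCS}. In this paper we show that the Hodge numbers of $X^G$ can nevertheless be computed from the lattices. The first result holds for every deformation type.

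\begin{theorem}\label{th:birational}
Let $G\neq\{1\}$ be a finite cyclic group acting purely non-symplectically on two irreducible holomorphic symplectic manifolds $X$ and $Y$. If they are $G$-equivariantly birational, then $X^G$ and $Y^G$ have the same Hodge numbers.
\end{theorem}

Let now $X$ be of $\Kn$-type, $n\geq2$, and let $G$ be non-symplectic of odd prime order $p$. As in~\cite{BNS}, write $\Inv_G(X)$ for the invariant lattice in $H^2(X,\IZ)$ and $\Orth_G(X)$ for its orthogonal complement. Define $m$, $a$ and $\aG(X)$ by
\begin{gather*}
\rank\Orth_G(X)=m(p-1),\qquad \disc\Orth_G(X)=p^a,\\
[H^2(X,\IZ):\Inv_G(X)\oplus\Orth_G(X)]=p^{\aG(X)}.
\end{gather*}
One has $a=\aG(X)$ whenever $p\nmid n-1$ (Lemma~\ref{lem:lattices}). Put $\rho:=22-m(p-1)$ and $\gamma:=(m-a)/2$, and define integers $\chi,n_1,\ldots,n_{(p-1)/2}$ by the following table.
\begin{equation}\label{eq:table}
\begin{array}{c|c|l}
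p&\chi&(n_1,\ldots,n_{(p-1)/2})\\\hline
3&7-m&(\chi+3)\\
5&4-m&(2\chi+3,\ \chi+1)\\
7&3-m&(2\chi+2,\ 2\chi+1,\ \chi)\\
11&2-m&(2\chi+1,\ 2\chi,\ 2\chi,\ 2\chi+1,\ \chi)\\
13&1&(3,3,2,1,0,0)\\
17&0&(0,0,0,0,1,2,3,1)\\
19&0&(0,0,0,1,2,1,1,0,0)
\end{array}
\end{equation}
For $k\geq1$ set $\delta_i(k):=\lfloor k(i+1)/p\rfloor-\lfloor ki/p\rfloor$ and
$$
V_k:=\begin{cases}
\bigl((\chi+\gamma)(1+xy)-\gamma(x+y)\bigr)(xy)^{\delta_0(k)}+\sum_{i\geq1} n_i(xy)^{\delta_i(k)}&\text{if }p\nmid k,\\
(1+\rho xy+x^2y^2)(xy)^{k/p-1}&\text{if }p\mid k.
\end{cases}
$$
Writing $V_k=\sum_{i,j}c_{ijk}x^iy^j$, we define polynomials $P_n(x,y)$, which depend only on $(p,m,a)$ and $n$, by
$$
\sum_{n\geq0}P_n(x,y)z^n=\prod_{k\geq1}\prod_{i,j\geq0}(1-x^iy^jz^k)^{-c_{ijk}}.
$$
Denote by $E(Y):=\sum(-1)^{i+j}h^{i,j}(Y)x^iy^j$ the Hodge polynomial of a smooth projective variety $Y$. Our main result is the following.

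\begin{theorem}\label{th:main}
Let $X$ be of $\Kn$-type, $n\geq2$, and let $G$ be a non-symplectic group of automorphisms of odd prime order $p$, with $(p,m)\notin\{(3,11),(5,5),(23,1)\}$.
\begin{enumerate}
\item If $a=\aG(X)$, in particular if $p\nmid n-1$, then
$$E(X^G)=P_n(x,y).$$
\item In general, there is an \'etale $\IZ/p\IZ$-torsor $\widetilde{X^G}\to X^G$ such that
$$E(\widetilde{X^G})-E(X^G)=(p-1)P_n(x,y).$$
In particular $\sum_i(-1)^i\chi(X^G,\Omega^i)\,x^i=P_n(x,1)$.
\end{enumerate}
The same holds for $(p,m)=(5,5)$ if $\Inv_G(X)$ contains a non-zero isotropic vector.
\end{theorem}

The theorem includes the actions that cannot be deformed to an action induced on a Hilbert scheme. The excluded cases are beyond our method, see Remark~\ref{rem:open}.

Theorem~\ref{th:birational} is proven in Section~\ref{sec:volumes}. We twist $X$ by a ramified extension of a local field. Because the symplectic form has weight one, the volume of the twist is exactly the number of points of $X^G$ over the residue field (Proposition~\ref{prop:volume}). Theorem~\ref{th:main} is proven in Section~\ref{ss:proof}. We replace $X$ by a family of twisted Picard varieties of curves on a K3 surface $S$ (Proposition~\ref{prop:reduction}), convert its volume into the integral of a character over $S^{[n]}$ (Proposition~\ref{prop:duality}), and evaluate this integral by a mass formula (Proposition~\ref{prop:hilbert}).

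Each of these techniques has a history. The relation between volumes and fixed loci is the McKay correspondence of Batyrev~\cite{Batyrev} and Yasuda~\cite{Yasuda}. The use of Tate duality along the fibres is modelled on the work of Groechenig--Wyss--Ziegler~\cite{GWZ} on Hitchin systems. Mass formulas were related to Hilbert schemes by Wood--Yasuda~\cite{WY}, and untwisted motivic integrals on Hilbert schemes were computed by Pagano~\cite{Pagano}; see also Gusein-Zade--Luengo--Melle-Hern\'andez~\cite{GLM} for equivariant Hilbert schemes. The description of Lagrangian fibrations by twisted Picard varieties is due to Markman~\cite{MarkmanLag} and Huybrechts--Mattei~\cite{HM}.

In Section~\ref{ss:applications} we deduce the number of connected components and of Lagrangian components of $X^G$, and we compare our formula with that of~\cite{BNS}.

\section{Terminology and notation}\label{sec:notation}

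We identify $\IZ/d\IZ$ with $\frac1d\IZ/\IZ\subset\IQ/\IZ$. For any complex variety $Y$, $E(Y)$ is the Hodge--Deligne polynomial of $H^*_c(Y,\IC)$. We put
$$\Exp\Bigl(\sum c_{ijk}x^iy^jz^k\Bigr):=\prod(1-x^iy^jz^k)^{-c_{ijk}}.$$

Let $\theta\colon\widetilde Y\to Y$ be a $\IZ/d\IZ$-torsor over a quasi-projective variety and $\psi$ a character of $\IZ/d\IZ$. The sum of the pull-backs of $\theta$ to $Y^j$ descends to a torsor on $\Sym^jY$, again denoted $\theta$. Over $\IC$, we write $E(Y,\psi\theta)$ for the Hodge--Deligne polynomial of the $\psi$-isotypic part of $H^*_c(\widetilde Y,\IC)$. By the K\"unneth formula,
\begin{equation}\label{eq:symE}
\sum_{j\geq0}E(\Sym^jY,\psi\theta)z^j=\Exp\bigl(E(Y,\psi\theta)z\bigr).
\end{equation}
Over a finite field $\kappa$, with extension $\kappa_r$ of degree $r$, a point $\xi\in Y(\kappa_r)$ has a Frobenius class $\theta(\xi)\in\IZ/d\IZ$. We put $N_r(Y,\psi\theta):=\sum_{\xi\in Y(\kappa_r)}\psi(\theta(\xi))$. The Euler product of the $L$-function gives
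\begin{equation}\label{eq:symN}
\sum_{j\geq0}N_1(\Sym^jY,\psi\theta)z^j=\exp\Bigl(\sum_{r\geq1}N_r(Y,\psi\theta)\frac{z^r}{r}\Bigr).
\end{equation}
Summing over the non-trivial characters, one has
\begin{equation}\label{eq:sumpsi}
\sum_{\psi\neq1}E(Y,\psi\theta)=E(\widetilde Y)-E(Y),\qquad
\sum_{\psi\neq1}N_1(Y,\psi\theta)=\#\widetilde Y(\kappa)-\#Y(\kappa).
\end{equation}

We use the following theorem of Katz~\cite{Katz}. Let $R\subset\IC$ be a finitely generated ring. If two separated $R$-schemes of finite type have the same number of $\kappa$-points for every homomorphism from $R$ to a finite field $\kappa$, then their complex fibres have the same Hodge--Deligne polynomial.

Let $G=\mu_d$ with $d\geq2$. A \emph{$G$-symplectic variety} is a smooth projective complex variety $Y$ with an action of $G$ and a symplectic form $\sigma$ such that $\zeta^*\sigma=\zeta\sigma$ for all $\zeta\in G$. An action on an irreducible holomorphic symplectic manifold is \emph{purely non-symplectic} if it is faithful on $\IC\sigma$. The manifold is then projective~\cite{Beauville}, and we always identify the group with $\mu_d$ so as to obtain a $G$-symplectic variety.

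\section{Some computations of volumes}\label{sec:volumes}

In this section $G=\mu_d$ and $(Y,\sigma)$ is a $G$-symplectic variety of dimension $2n$.

\subsection{Weights and Brauer classes}

At a fixed point, $\zeta\in G$ acts on the tangent space with eigenvalues $\zeta^{w_1},\ldots,\zeta^{w_{2n}}$. We normalise the \emph{weights} by $1\leq w_i\leq d$.

\begin{lemma}\label{lem:weights}
At every fixed point, $w_1+\cdots+w_{2n}=n(d+1)$.
\end{lemma}

\begin{proof}
The form $\sigma$ puts the eigenspaces of weights $w$ and $d+1-w$ in duality.
\end{proof}

Put $\Br_G(Y):=H^2([Y/G],\IG_m)$. Every $\beta\in\Br_G(Y)$ is represented by a $G$-equivariant Azumaya algebra $\cB$: take a twisted vector bundle on $Y$, which exists by Gabber's theorem~\cite[Ch.~4]{CTS}, and push it forward along $Y\to[Y/G]$. For $\beta=0$ we take $\cB=\cO_Y$. Over $Y^G$ the group acts on $\cB$ by $\cO$-algebra automorphisms. By the Skolem--Noether theorem this action lifts \'etale locally to a homomorphism $G\to\cB^\times$. The lifts form a torsor $\theta_\beta$ over $Y^G$ under $\Hom(G,\IG_m)=\IZ/d\IZ$.

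\subsection{Ramified twists}

All the data occurring in a statement are defined over a finitely generated ring $R\subset\IC$, smooth over $\IZ$ and containing $\mu_d$ and $1/(d\cdot n!)$. We enlarge $R$ without further mention, so that the finitely many properties in use hold over $R$ and in its fibres, and non-zero constants become units.

Let $R\to\kappa$ be a homomorphism to a finite field, of characteristic $\ell$. Lift it to the ring of Witt vectors of $\kappa$ and let $K$ be the fraction field of this ring. Put $K':=K(\pi)$ with $\pi^d=\ell$. The Galois group of $K'/K$ consists of the automorphisms $\tau_\zeta\colon\pi\mapsto\zeta\pi$ with $\zeta\in G$. Denote by $Y^\natural$ the form of $Y_K$ such that, for every extension $F$ of $K$,
$$
Y^\natural(F)=\{\xi\in Y(F\otimes_KK')\mid\tau_\zeta(\xi)=\zeta\cdot\xi\text{ for all }\zeta\in G\}.
$$
The form $\sigma^\natural:=\pi^{-d-1}\sigma$ and the algebra $\cB$ descend to $Y^\natural$.

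Let $F/K$ be finite. Evaluating the algebra at $\xi\in Y^\natural(F)$ gives an element $\beta(\xi)\in\Br(F)=\IQ/\IZ$. It is killed by $d$, since over $F\otimes K'$ the algebra extends to the integers. For a character $\psi$ of $\IZ/d\IZ$ we put
$$
I_F(Y,\beta):=\int_{Y^\natural(F)}\psi(\beta(\xi))\,\bigl|(\sigma^\natural)^n\bigr|_F,
$$
where $|\cdot|_F$ is the normalised absolute value and $\cO_F$ has measure one.

\begin{proposition}\label{prop:volume}
Let $F/K$ have ramification index $k$ and residue field $\kappa_r$ of order~$Q$.
\begin{enumerate}
\item If $k$ is prime to $d$, then, with a suitable sign convention for $\theta_\beta$,
$$I_F(Y,\beta)=\sum_{\bar\xi\in Y^G(\kappa_r)}\psi\bigl(k\,\theta_\beta(\bar\xi)\bigr)\,Q^{\sum_i(\lceil kw_i(\bar\xi)/d\rceil-1)}.$$
In particular $I_K(Y,\beta)=N_1(Y^G,\psi\theta_\beta)$ and $I_K(Y,0)=\#Y^G(\kappa)$.
\item Assume that $d\mid k$. Let $K_r/K$ be unramified of degree $r$ and, for the Teichm\"uller lift $u$ of an element of $\kappa_r^\times$, put $F_u:=K_r((u\ell)^{1/k})$. The average of $I_{F_u}(Y,\beta)$ over $u$ is $Q^{nk(d+1)/d-2n}\,\#(Y/G)(\kappa_r)$.
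\end{enumerate}
\end{proposition}

\begin{proof}
(1) Here $F':=F\otimes K'$ is a field, totally ramified over $F$. Since $Y$ is proper and the $\tau_\zeta$ act trivially on the residue field, each $\xi\in Y^\natural(F)$ reduces to a point $\bar\xi\in Y^G(\kappa_r)$. As $d$ is invertible, there are formal coordinates $t_1,\ldots,t_{2n}$ at $\bar\xi$, defined over $\cO_F$, with $t_i\circ\zeta=\zeta^{w_i}t_i$. The points of $Y^\natural(F)$ reducing to $\bar\xi$ are those with $t_i=\pi^{w_i}t_i'$, where $t_i'\in F$ and $t_i$ has positive valuation. This means that $t'_i$ has valuation at least $1-\lceil kw_i/d\rceil$ in $F$. By Lemma~\ref{lem:weights}, $(\sigma^\natural)^n$ is the product of $dt'_1\wedge\cdots\wedge dt'_{2n}$ by a unit. So this set of points has the stated power of $Q$ as its volume.

It remains to compute $\beta(\xi)$. Let $\xi_0\in Y^G(\cO_F)$ be the point $t=0$. Over $\cO_{F'}$, the equivariant algebras $\xi^*\cB$ and $\xi_0^*\cB$ have the same reduction. The isomorphisms between them that lift the identity form a torsor under a pro-$\ell$ group, with a compatible action of $G$. Since $\ell\nmid d$, one of them is invariant, so $\beta(\xi)=\beta(\xi_0)$. Write $\xi_0^*\cB=\End(V)$ over $\cO_F$. A generator of $G$ acts as conjugation by an automorphism of $V$ whose $d$-th power is a scalar $c\in\cO_F^\times$. Then $\theta_\beta(\bar\xi)$ is the Kummer class of $c$, and $\beta(\xi_0)$ is, up to sign, the class of the cyclic algebra $(\ell,c)$. The formula for the tame symbol~\cite[Ch.~XIV]{Serre} gives $\beta(\xi_0)=k\,\theta_\beta(\bar\xi)$.

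(2) Put $\varpi:=(u\ell)^{1/k}$ and $\pi':=\pi\varpi^{-k/d}$, so that $\pi'^d=u^{-1}$. Over $F_u$, the variety $Y^\natural$ is the generic fibre of the twist $Y_u$ of $Y$ by the \'etale $G$-torsor $\cO_{F_u}[\pi']$. This model is smooth and proper and the algebra extends to it, so all $\beta(\xi)$ vanish. The form $\varpi^{k(d+1)/d}\sigma^\natural$ is symplectic on $Y_u$. Hence $I_{F_u}(Y,\beta)=Q^{nk(d+1)/d-2n}\,\#Y_u(\kappa_r)$. Finally, $\#Y_u(\kappa_r)$ is the number of fixed points of the Frobenius composed with an element of $G$, and this element is equidistributed as $u$ varies. The average of these numbers is $\#(Y/G)(\kappa_r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:birational}]
After scaling, the birational map identifies the symplectic forms. It induces an isomorphism between dense open subsets of $X^\natural$ and $Y^\natural$, whose complements have measure zero. By Proposition~\ref{prop:volume}(1) we get $\#X^G(\kappa)=\#Y^G(\kappa)$ for every $R\to\kappa$, and Katz's theorem applies.
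\end{proof}

\section{Hilbert schemes of points}

From now on $G=\mu_p$ with $p$ an odd prime, and $\psi$ is a non-trivial character. In this section $S$ is a $G$-symplectic K3 surface, whose coinvariant lattice has rank $m(p-1)$ and discriminant $p^{a(S)}$.

\subsection{Basic facts on K3 surfaces}

A fixed point is of \emph{type} $i$, with $0\leq i\leq(p-1)/2$, if its weights are $(i+1,p-i)$. The points of type $0$ form the fixed curves, and the others are isolated. We recall from~\cite[\S2]{AST} the following facts, with $\chi$ and $n_i$ as in~\eqref{eq:table} (see also~\cite{BNS} for the genus formula):
\begin{itemize}
\item $S^G$ is not empty and contains $n_i$ points of type $i$, for each $i\geq1$;
\item at most one fixed curve is not rational;
\item the genera of the fixed curves add up to $g:=(m-a(S))/2$, and the number of fixed curves is $\chi+g$.
\end{itemize}

We call $\alpha\in\Br_G(S)$ \emph{admissible} if either $\alpha=0$, or $p\alpha=0$ and the image of $\alpha$ in $\Br(S)$ is non-zero. We put $a(S,\alpha):=a(S)$ in the first case and $a(S,\alpha):=a(S)+2$ in the second.

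\begin{lemma}\label{lem:theta}
If $\alpha\neq0$ is admissible, then $\theta_\alpha$ is non-trivial. Thus there is a non-rational fixed curve $D$, and $\theta_\alpha$ is non-trivial exactly on $D$.
\end{lemma}

\begin{proof}
We use the classical topology, in which $\alpha$ remains non-zero. Since $H^2(S,\cO_S)^G=0$, the exponential sequence embeds $H^2_G(S,\cO_S^\times)$ in $H^3_G(S,\IZ)$.

The spectral sequence $H^i(G,H^j(S,\IZ))\Rightarrow H^{i+j}_G(S,\IZ)$ degenerates, because a fixed point splits off the row $j=0$ and its equivariant class lifts the generator of $H^4(S,\IZ)$. So $H^3_G(S,\IZ)=H^1(G,H^2(S,\IZ))$, and multiplication by a generator of $H^2(G,\IZ)$ embeds this group in $H^5_G(S,\IZ)$. The latter embeds in $H^5_G(S^G,\IZ)$, since $H^5(S/G,S^G;\IZ)=0$. Hence $H^3_G(S,\IZ)\to H^3_G(S^G,\IZ)$ is injective, and $\alpha$ has non-zero restriction to $[S^G/G]$.

As $\Br(S^G)=0$, an algebra representing $\alpha$ is the endomorphism algebra of a vector bundle over $S^G$. A section of $\theta_\alpha$ would make this bundle equivariant, which contradicts the previous paragraph.
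\end{proof}

\subsection{A twisted mass formula}

Let $\alpha$ be admissible. We endow $S^{[n]}$ with the symplectic form $\sigma_n$ induced by $\sigma$. A $K$-point of $(S^{[n]})^\natural=(S^\natural)^{[n]}$ defines a zero-cycle $Z=\sum m_\xi\xi$ on $S^\natural$. We put $\alpha(Z):=\sum m_\xi\alpha(\xi)$, each invariant being taken over the residue field of $\xi$, and
$$
J_n(S,\alpha):=\int_{(S^\natural)^{[n]}(K)}\psi(\alpha(Z))\,\bigl|(\sigma_n^\natural)^n\bigr|.
$$

\begin{proposition}\label{prop:hilbert}
There is a $\IZ/p\IZ$-torsor $\theta\colon\widetilde Z_n\to Z_n$ of quasi-projective $R$-schemes such that $J_n(S,\alpha)=N_1(Z_n,\psi\theta)$ for all $R\to\kappa$ and all $\psi\neq1$, and
$$E(Z_n,\psi\theta)=P_n(x,y),$$
where $P_n$ is formed with the parameters $(p,m,a(S,\alpha))$.
\end{proposition}

\begin{proof}
For $p\nmid k$, let $W_k$ be the disjoint union of the varieties $\Gamma\times\IA^{\delta_i(k)}$, where $\Gamma$ runs over the components of $S^G$ and $i$ is the type of $\Gamma$. We endow it with the torsor $\theta:=k\theta_\alpha$. For $p\mid k$, let $W_k:=(S/G)\times\IA^{k/p-1}$ with the trivial torsor. Define
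$$Z_n:=\coprod_{j_1+2j_2+\cdots+nj_n=n}\ \prod_{k=1}^n\Sym^{j_k}W_k,$$
with the sum of the induced torsors.

We claim that $E(W_k,\psi\theta)=V_k$. For $p\mid k$ this follows from $E(S/G)=1+\rho xy+x^2y^2$. For $p\nmid k$ and $\alpha=0$, it follows from the description of $S^G$, as $\gamma=g$. For $p\nmid k$ and $\alpha\neq0$ one has $\gamma=g-1$. By Lemma~\ref{lem:theta} the curve $D$ carries a non-trivial rank one local system of finite order, so it contributes $-(g-1)(x+y)$, and there are $\chi+g-1$ rational curves. This proves the claim, and~\eqref{eq:symE} gives $E(Z_n,\psi\theta)=P_n$.

We now compute the integral. The non-reduced subschemes have measure zero. Let $F$ be an \'etale $K$-algebra of degree $n$. The reduced subschemes with coordinate ring $F$ are the images of the points of a subset of full measure in $S^\natural(F)$, and each of them is obtained $\#\Aut(F/K)$ times. The form $\sigma_n^n$ pulls back to $n!$ times the product of the conjugates of $\sigma$. Expanding two local coordinates in an integral basis of $F$, one sees that the induced measure on $S^\natural(F)$ is $|\disc(F/K)|_K\,|\sigma^\natural|_F$. Decomposing $F$ into fields, we find that $J_n(S,\alpha)$ is the coefficient of $z^n$ in
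\begin{equation}\label{eq:mass}
\exp\Bigl(\sum_F\frac{|\disc(F/K)|_K}{\#\Aut(F/K)}\,I_F(S,\alpha)\,z^{[F:K]}\Bigr),
\end{equation}
where $F$ runs over the isomorphism classes of field extensions of degree at most $n$.

These extensions are tame since $\ell>n$. Fix the ramification index $k$ and the residue degree $r$, and put $Q:=\#\kappa_r$. Then $|\disc(F/K)|_K=Q^{1-k}$. The totally ramified extensions of $K_r$ of degree $k$ are the $F_u$. They are classified by $\kappa_r^\times/(\kappa_r^\times)^k$, and each has an automorphism group over $K_r$ of the same order as this quotient. Since $K_r$ has $r$ embeddings in $F$, summing over $F$ with weights $1/\#\Aut(F/K)$ amounts to averaging over $u$ and dividing by $r$.

If $p\nmid k$, then at a point of type $i$ one has
$$(\lceil k(i+1)/p\rceil-1)+(\lceil k(p-i)/p\rceil-1)+(1-k)=\delta_i(k).$$
If $p\mid k$, one has $k(p+1)/p-2+(1-k)=k/p-1$. In both cases Proposition~\ref{prop:volume} shows that the pair $(k,r)$ contributes $N_r(W_k,\psi\theta)z^{kr}/r$ to the sum in~\eqref{eq:mass}. We conclude by~\eqref{eq:symN}.
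\end{proof}

\section{Twisted Picard varieties}\label{sec:picard}

\subsection{Basic facts on twisted sheaves}\label{ss:twisted}

Let $S$ be a $G$-symplectic K3 surface such that $G$ acts trivially on $\NS(S)$. Let $\alpha$ be admissible, represented by an equivariant algebra $\cA$, and let $B\in H^2(S,\IQ)$ be a $B$-field for its image in $\Br(S)$. Following~\cite{HS}, $\widetilde H(S,B)$ denotes the Mukai lattice $H^*(S,\IZ)$ with the period $(0,\sigma,B\cdot\sigma)$. The Mukai vectors $v(\cE)$ of coherent $\cA$-modules lie in its algebraic part $\widetilde H_{\rm alg}$ and satisfy $\chi(\cE,\cE')=-\langle v(\cE),v(\cE')\rangle$. The smallest positive rank of a vector in $\widetilde H_{\rm alg}$ is the order of $\alpha$.

Let $v=(0,h,s)\in\widetilde H_{\rm alg}$ be primitive, where $h$ is the class of a smooth irreducible curve of genus $n\geq2$. After tensoring with a line bundle we may assume that modules of class $v$ have non-zero Euler characteristic. Then, for a general polarisation, the moduli space $M$ of stable $\cA$-modules of class $v$ is a projective manifold of $\Kn$-type, and there is a Hodge isometry $H^2(M,\IZ)\cong v^\perp$ (Yoshioka~\cite{Yoshioka}, see also~\cite[\S6]{BM}).

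The group $G$ acts on the category of $\cA$-modules. Its action on Mukai vectors has finite order and is trivial on the graded pieces of the filtration by dimension of support, so it is trivial. Hence $G$ acts on $M$, trivially on $\NS(M)$. Mukai's symplectic form~\cite{Mukai} is linear in $\sigma$, so $M$ is $G$-symplectic.

Let $\cC\to U\subset|h|$ be the family of smooth curves. The dense open subset $M^\circ\subset M$ of modules supported on these curves parametrises twisted line bundles, and it is a torsor under $\Pic^0(\cC/U)$ (see~\cite[\S3]{HM}). The stack of stable modules is an equivariant $\IG_m$-gerbe over $M$. We denote its class by $\beta\in\Br_G(M)$. The universal module is a twisted line bundle on $\cC\times_UM^\circ$, so we can choose the sign of $\beta$ in such a way that $\alpha$ and $\beta$ have the same pull-back to this space.

\begin{lemma}\label{lem:fine}
If $\langle v,\widetilde H_{\rm alg}\rangle=\IZ$, then $\beta(\xi)=0$ for all $\xi\in M^\natural(K)$.
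\end{lemma}

\begin{proof}
We first show that the Mukai vectors of the equivariant $\cA$-modules generate $\widetilde H_{\rm alg}$ modulo $(0,0,1)$. The generic fibre of $\cA$ descends to a central simple algebra over $\IC(S)^G$ whose period is the order of $\alpha$. By de Jong~\cite{deJong} its index equals its period. Extending a simple module, we obtain an equivariant coherent $\cA$-module of the smallest positive rank.

Next, every line bundle on $S$ is invariant, hence linearisable, so it has a rational section which is an eigenvector for $G$. If there is a non-rational fixed curve $D$, we multiply this section by a power of an eigenfunction vanishing to order one along $D$. This shows that $\NS(S)$ is generated by fixed rational curves and by orbits of curves on which $G$ acts generically freely. On each of these curves or orbits, $\cA$ is generically the endomorphism algebra of an equivariant bundle: this follows from Tsen's theorem, together with the triviality of $\theta_\alpha$ on a rational curve. So each such divisor $\Gamma$ supports an equivariant module of class $(0,\Gamma,*)$, which proves our assertion.

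Since $v$ is orthogonal to $(0,0,1)$, there is therefore an equivariant module $\cP$ with $\langle v(\cP),v\rangle$ prime to $p$. It descends to $S^\natural$. If $\cE$ is the module over $\overline K$ corresponding to $\xi$, the spaces $\Ext^i(\cP,\cE)$ are twisted vector spaces for the class $\pm\beta(\xi)$, so their dimensions kill $\beta(\xi)$. Hence $\beta(\xi)$ is killed by $\chi(\cP,\cE)$, and it is also killed by $p$.
\end{proof}

\subsection{Duality}

Let $C$ be a smooth projective geometrically connected curve over $K$ with Jacobian $J$. We denote by $o\colon\Pic_{C/K}(K)\to\Br(K)$ the obstruction to being represented by a divisor over $K$. We need two results of Lichtenbaum~\cite{Lichtenbaum}.
\begin{enumerate}
\item[(L1)] A class in $\Br(C)$ which pairs to zero with all divisors is zero. Consequently a class which pairs to zero with all divisors of degree zero is \emph{constant}, that is, comes from $\Br(K)$.
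\item[(L2)] On $J(K)$, the map $o$ is, up to sign, the Tate pairing with the class of $\Pic^1_{C/K}$ in $H^1(K,J)$. So by Tate duality, $o$ vanishes on $J(K)$ if and only if $\Pic^1_{C/K}(K)\neq\emptyset$.
\end{enumerate}

\begin{proposition}\label{prop:duality}
If $\langle v,\widetilde H_{\rm alg}\rangle=\IZ$, then $I_K(M,0)=J_n(S,\alpha)$. If $p\mid n-1$, then $I_K(M,\beta)=J_n(S,\alpha)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:fine}, in both cases $n\beta(\xi)=\beta(\xi)$ for all $\xi\in M^\natural(K)$, and we have to prove that $I_K(M,\beta)=J_n(S,\alpha)$.

We first compare the measures. The variety $L^\circ:=\Pic^n(\cC/U)$ is open in a moduli space of untwisted sheaves of $\Kn$-type. A general line bundle of degree $n$ has a unique effective divisor, and this divisor lies on a unique member of $|h|$. We get the classical birational map from $L^\circ$ to $S^{[n]}$. It is equivariant and preserves the symplectic forms up to a constant. At a point of $M^\circ$ or $L^\circ$ with support $C$, the tangent space is an extension
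$$0\to H^1(C,\cO_C)\to\Ext^1(\cE,\cE)\to H^0(C,N_{C/S})\to0.$$
The subspace is isotropic for Mukai's form, and its pairing with the quotient is Serre duality, through the isomorphism $N_{C/S}\cong\omega_C$ given by $\sigma$. This is unaffected by the twist, since the sheaves $\mathcal{E}xt^i(\cE,\cE)=\Lambda^iN_{C/S}$, their products and the trace are computed \'etale locally. So, up to a constant, the volume forms on the two $\Pic^0(\cC/U)$-torsors $M^\circ$ and $L^\circ$ are induced by the same section of $\omega_U\otimes\det(\operatorname{Lie}\Pic^0(\cC/U))^\vee$.

Now fix a point of $U^\natural(K)$. Let $C\subset S^\natural$ be the corresponding curve and $N$ the fibre of $M^\natural$. By Fubini's theorem it is enough to show that
\begin{equation}\label{eq:fibre}
\int_{N(K)}\psi(\beta(\xi))\,d\xi=\int_{\Pic^n_{C/K}(K)}\psi(\alpha(Z))\,dZ,
\end{equation}
where both measures come from the same Haar measure on $J(K)$. For $\xi\in N(K)$ and $\eta\in J(K)$, one has $\beta(\xi\otimes\eta)=\beta(\xi)\pm o(\eta)$, and $\alpha|_C$ is the pull-back of $\beta(\xi)$. On $\Pic^n_{C/K}(K)$ the map $o$ vanishes, being killed by the Euler characteristic, which is one. We distinguish three cases.

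\emph{(i) The map $o$ does not vanish on $J(K)$.} Then $\Pic^n_{C/K}(K)$ is empty. If $N(K)$ is not empty, the integrand on the left transforms under a non-trivial character of $J(K)$. Both sides of~\eqref{eq:fibre} are zero.

\emph{(ii) The map $o$ vanishes on $J(K)$ and $\alpha|_C$ is not constant.} Then $N(K)$ is empty. By (L1) the integrand on the right transforms under a non-trivial character of $J(K)$. Again both sides are zero.

\emph{(iii) The map $o$ vanishes on $J(K)$ and $\alpha|_C$ is constant.} Then $N$ is isomorphic to a component of $\Pic_{C/K}$, and by (L2) every component has a $K$-point. For $\xi\in N(K)$ and a divisor $Z$ of degree $n$, one has $\alpha(Z)=n\beta(\xi)=\beta(\xi)$. Both sides are the same multiple of the volume of $J(K)$.
\end{proof}

\section{Automorphisms of manifolds of $\Kn$-type}

In this section $X$ is of $\Kn$-type, $n\geq2$, with a non-symplectic action of $G=\mu_p$.

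\subsection{Basic facts on the Mukai lattice}

By Markman~\cite[\S9]{MarkmanTorelli}, $H^2(X,\IZ)$ is naturally the orthogonal complement of a primitive vector $v$ of square $2n-2$ in an even unimodular lattice $\Lambda$ of signature $(4,20)$. We give $v$ the type $(1,1)$. Two manifolds of $\Kn$-type are bimeromorphic if and only if there is a Hodge isometry between their lattices $\Lambda$ matching the vectors $\pm v$. For a moduli space of twisted sheaves, $\Lambda=\widetilde H(S,B)$ and $v$ is the Mukai vector (see~\cite[\S4]{HuybrechtsCubic}).

Automorphisms act by $\pm1$ on the discriminant group of $H^2(X,\IZ)$~\cite[\S9]{MarkmanTorelli}. As $p$ is odd, the action of $G$ extends to $\Lambda$ and fixes $v$. Put $T:=\Lambda^G$. Its orthogonal complement is $\Orth_G(X)$, and $p\Lambda\subset T\oplus\Orth_G(X)$. So $T$ is $p$-elementary of discriminant $p^a$, and its signature is $(2,\rho)$.

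\begin{lemma}\label{lem:lattices}\leavevmode
\begin{enumerate}
\item Either $\langle v,T\rangle=\IZ$ and $a=\aG(X)$, or $\langle v,T\rangle=p\IZ$ and $a=\aG(X)+1$. In the second case $p\mid n-1$.
\item If $(p,m)\notin\{(3,11),(5,5),(23,1)\}$, then $\Inv_G(X)$ contains a non-zero isotropic vector.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) As $v$ is primitive in the $p$-elementary lattice $T$, the ideal $\langle v,T\rangle$ is $\IZ$ or $p\IZ$. It contains $2n-2$. The group $H^2(X,\IZ)/(\Inv_G(X)\oplus\Orth_G(X))$ embeds in $\Lambda/(T\oplus\Orth_G(X))$, which has order $p^a$, with cokernel $\IZ/\langle v,T\rangle$.

(2) The lattice $\Inv_G(X)$ has signature $(1,\rho)$, with $\rho$ even. If $\rho\geq4$ we apply Meyer's theorem. The remaining pairs are $(3,10)$ and $(11,2)$, for which $\rho=2$. The form on $\Orth_G(X)\otimes\IQ$ is the trace of a hermitian form of rank $m$ over $\IQ(\mu_p)$, so its discriminant is $p^m$ up to squares. As $m$ is even, $T$ has square discriminant. Hence $T$ is a sum of two hyperbolic planes over $\mathbb R$ and over $\IQ_\ell$ for all $\ell\neq p$, where it is even and unimodular. By reciprocity and the Hasse--Minkowski theorem, the same holds over $\IQ$. An isotropic plane in $T\otimes\IQ$ meets $v^\perp$ non-trivially.
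\end{proof}

\subsection{Reduction to a moduli space}

\begin{proposition}\label{prop:reduction}
Assume that $\NS(X)=\Inv_G(X)$ and that this lattice contains a non-zero isotropic vector. Then there are a $G$-symplectic K3 surface $S$, with the same invariant $m$ as $X$, and an admissible class $\alpha$ with $a(S,\alpha)=a$, such that one of the following holds:
\begin{enumerate}
\item $\alpha=0$ and $X$ is equivariantly birational to $S^{[n]}$;
\item $X$ is equivariantly birational to a moduli space $M$ as in Section~\ref{ss:twisted}, with $(\widetilde H_{\rm alg},v)\cong(T,v)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By assumption $T$ is the algebraic part of $\Lambda$. If $T$ contains an isotropic vector $f$ with $\langle v,f\rangle=-1$, we choose one and say that we are in case~(1). Otherwise we choose a primitive isotropic vector $f\in\Inv_G(X)$ and say that we are in case~(2).

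The Hodge structure $f^\perp/\IZ f$ is that of a K3 surface $S$. Its N\'eron--Severi lattice $(f^\perp\cap T)/\IZ f$ is hyperbolic, so $S$ is projective. The group $G$ acts on $H^2(S,\IZ)$ with invariant lattice $\NS(S)$. By the Torelli theorem this action comes from an action on $S$, which is $G$-symplectic with the same invariant $m$.

Choose an isotropic vector $e\in\Lambda$ with $\langle e,f\rangle=-1$, and identify $\Lambda$ with $H^*(S,\IZ)$ so that $e=(1,0,0)$ and $f=(0,0,1)$. The average of $e$ over $G$ has the form $(1,B,*)$ with $pB$ integral. It is orthogonal to the period of $\Lambda$, which is therefore $(0,\sigma,B\cdot\sigma)$. Thus $\Lambda=\widetilde H(S,B)$. The invariance of the average shows that $B$ is invariant modulo $H^2(S,\IZ)$, so $B$ defines an invariant element of $H^2(S,\mu_p)$. This element lifts to $H^2_G(S,\mu_p)$, because $H^1(S,\mu_p)=0$ and $S^G\neq\emptyset$. Hence the Brauer class of $B$ has an admissible lift $\alpha$; we take $\alpha=0$ if this class is trivial. The ideal $\langle f,T\rangle$ is generated by the order $\nu\in\{1,p\}$ of $\alpha$, and $\disc T=\nu^2\disc\NS(S)$. This gives $a=a(S,\alpha)$.

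In case (1) we take $e=v+(n-1)f$. Then $B=0$ and $v=(1,0,1-n)$, so $X$ is birational to $S^{[n]}$.

In case (2) one has $v=(0,h,s)$ with $h^2=2n-2$. We change the identification of $f^\perp/\IZ f$ with $H^2(S,\IZ)$ by a sign and an element of the Weyl group, which commute with $G$, so that $h$ is nef. No isotropic class in $\NS(S)$ has degree one on $h$, since a lift to $T$ would put us in case~(1). By Saint-Donat's theorem~\cite[Ch.~2]{HuybrechtsK3}, the general member of $|h|$ is smooth and irreducible. So $M$ is defined, and it is birational to $X$.

In both cases we obtain two birational actions of $G$ on $X$, which are trivial on $\NS(X)$ and have the same character on the symplectic form. They agree on $H^2(X,\IZ)$. A birational self-map acting trivially on $H^2(X,\IZ)$ fixes an ample class, so it is an automorphism, and it is the identity by~\cite[Proposition~10]{Beauville} and~\cite[Theorem~2.1]{HT}. Hence the two actions coincide.
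\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}\label{ss:proof}

The periods of the small deformations of the pair $(X,G)$ fill an open subset of the projectivised eigenspace containing $\sigma$. An integral class orthogonal to this eigenspace is orthogonal to its Galois conjugates, so it is invariant. Thus a very general small deformation satisfies $\NS(X)=\Inv_G(X)$. The fixed loci form a smooth proper family, along which finite covers extend and Hodge numbers are constant. By Lemma~\ref{lem:lattices}(2) we may therefore assume that Proposition~\ref{prop:reduction} applies.

We claim that there is a class $\beta\in\Br_G(X)$, equal to zero if $a=\aG(X)$, such that
\begin{equation}\label{eq:final}
I_K(X,\beta)=J_n(S,\alpha)
\end{equation}
for all $R\to\kappa$ and all $\psi\neq1$. As in the proof of Theorem~\ref{th:birational}, the integrals can be computed on dense open subsets. In case (1) of Proposition~\ref{prop:reduction}, the claim is then clear with $\beta=0$. In case (2) with $a=\aG(X)$, it follows from Lemma~\ref{lem:lattices}(1) and the first assertion of Proposition~\ref{prop:duality}. Otherwise $p\mid n-1$. The birational map between $X$ and $M$ is an isomorphism in codimension one, so by purity it identifies $\Br_G(X)$ with $\Br_G(M)$, and we use the second assertion of Proposition~\ref{prop:duality}.

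Let $\widetilde{X^G}\to X^G$ be the torsor $\theta_\beta$. By Propositions~\ref{prop:volume}(1) and~\ref{prop:hilbert}, equality~\eqref{eq:final} reads $N_1(X^G,\psi\theta_\beta)=N_1(Z_n,\psi\theta)$. Summing over $\psi\neq1$, we get
$$\#\widetilde{X^G}(\kappa)+\#Z_n(\kappa)=\#X^G(\kappa)+\#\widetilde Z_n(\kappa).$$
Katz's theorem, \eqref{eq:sumpsi} and Proposition~\ref{prop:hilbert} now give
$$E(\widetilde{X^G})-E(X^G)=E(\widetilde Z_n)-E(Z_n)=(p-1)P_n.$$
If $\beta=0$ the torsor is trivial, and $E(X^G)=P_n$. In general, we set $y=1$ and use that the numbers $\chi(\Omega^i)$ are multiplied by $p$ in an \'etale cover of degree $p$.\qed

\subsection{Applications}\label{ss:applications}

\subsubsection{Connected components}

\begin{corollary}\label{cor:components}
Under the assumptions of Theorem~\ref{th:main}(1), put $c:=\chi+\gamma$ and, for $1\leq k\leq p-1$, put $b_k:=c+\sum n_i$, the sum being taken over the $i\geq1$ with $\delta_i(k)=0$.
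\begin{enumerate}
\item The number of connected components of $X^G$ is the coefficient of $z^n$ in
$$\frac{1}{1-z^p}\prod_{k=1}^{p-1}\frac{1}{(1-z^k)^{b_k}}.$$
\item Exactly $\binom{n+c-1}{n}$ components are Lagrangian.
\item If $a=m$, then $h^{i,j}(X^G)=0$ for $i\neq j$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), set $x=y=0$; the polynomials $V_k$ with $k>p$ have no constant term. For (2), the components of $X^G$ are isotropic, so the Lagrangian ones are counted by $h^{n,n}(X^G)$. For $k\geq2$ the polynomial $V_k$ has degree less than $2k$, so only the term $c\,xy$ of $V_1$ contributes. In (3), all the $V_k$ are polynomials in $xy$.
\end{proof}

For example, if $p=3$ then $c=7-(m+a)/2$ and the series in (1) is
$$(1-z)^{m-10-c}(1-z^2)^{-c}(1-z^3)^{-1}.$$

\subsubsection{Fourfolds}

For $n=2$, put $t:=24-(p-1)m-a$. Both $V_1$ and $V_2$ have even part of total dimension $t$ and odd part of total dimension $2\gamma$. So the Betti numbers of $X^G$ add up to
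$$\binom{t+1}{2}+2\gamma t+\binom{2\gamma}{2}+t+2\gamma=324-25\mu+\frac{\mu^2-pm}{2},\qquad\mu:=(p-2)m+2a.$$
This is the value of $\dim H^*(X^G,\IF_p)$ found in~\cite{BNS}. Hence $H^*(X^G,\IZ)$ has no $p$-torsion whenever both results apply.

For $(p,m,a)=(3,5,5)$ one finds $P_2=30+21xy+3x^2y^2$. On the Hilbert square, the fixed locus consists of two planes, a quadric surface, $17$ rational curves and $10$ points. The same invariants occur on the variety of lines of a cubic fourfold $f_1(x_0,\ldots,x_3)+f_2(x_4,x_5)=0$, with $G$ scaling the last two coordinates (see~\cite{BCS}). There the fixed locus consists of three cubic surfaces and $27$ points. The Hodge numbers agree, although the numbers of isolated points do not.

\subsubsection{Sixfolds}

For $(p,m,a)=(3,9,5)$, a triple that does not occur on K3 surfaces, one finds
$$P_3=2-4(x+y)+5(x^2+y^2)+17xy-4xy(x+y)+x^2y^2.$$
The fixed locus of such an action on a sixfold therefore has two components. One is a surface with $q=4$ and $p_g=5$, and the other is a point or a rational curve.

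\begin{remark}\label{rem:open}
For $(p,m)=(3,11)$ or $(23,1)$ the lattice $\Inv_G(X)$ has rank one, and for $(5,5)$ it may be anisotropic. Our proof needs an isotropic vector and says nothing in these cases. The formula may still be true there. For $(p,m,a)=(3,11,1)$ the table gives $n_1=-1$, and $P_2$ is the Hodge polynomial of a surface with $q=5$, $p_g=10$ and $h^{1,1}=25$. These are the invariants of the Fano surface of a cubic threefold, which is the fixed locus on the variety of lines of the associated cyclic cubic fourfold. When $a\neq\aG(X)$, the individual Hodge numbers of $X^G$ also remain to be determined.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AST} M.~Artebani, A.~Sarti, and S.~Taki, \emph{K3 surfaces with non-symplectic automorphisms of prime order}, Math. Z. \textbf{268} (2011), 507--533.

\bibitem{Batyrev} V.~Batyrev, \emph{Non-Archimedean integrals and stringy Euler numbers of log-terminal pairs}, J. Eur. Math. Soc. \textbf{1} (1999), 5--33.

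\bibitem{BM} A.~Bayer and E.~Macr\`i, \emph{Projectivity and birational geometry of Bridgeland moduli spaces}, J. Amer. Math. Soc. \textbf{27} (2014), 707--752.

\bibitem{Beauville} A.~Beauville, \emph{Some remarks on K\"ahler manifolds with $c_1=0$}, Progr. Math., vol.~39, Birkh\"auser, 1983, pp.~1--26.

\bibitem{BCS} S.~Boissi\`ere, C.~Camere, and A.~Sarti, \emph{Classification of automorphisms on a deformation family of hyperk\"ahler fourfolds by $p$-elementary lattices}, \texttt{arXiv:1402.5154}.

\bibitem{BNS} S.~Boissi\`ere, M.~Nieper-Wi{\ss}kirchen, and A.~Sarti, \emph{Smith theory and irreducible holomorphic symplectic manifolds}, J. Topol. \textbf{6} (2013), 361--390.

\bibitem{BC} S.~Brandhorst and A.~Cattaneo, \emph{Prime order isometries of unimodular lattices and automorphisms of IHS manifolds}, \texttt{arXiv:1912.07119}.

\bibitem{CC} C.~Camere and A.~Cattaneo, \emph{Non-symplectic automorphisms of odd prime order on manifolds of $K3^{[n]}$-type}, \texttt{arXiv:1802.00192}.

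\bibitem{CTS} J.-L.~Colliot-Th\'el\`ene and A.~Skorobogatov, \emph{The Brauer--Grothendieck group}, Springer, 2021.

\bibitem{GWZ} M.~Groechenig, D.~Wyss, and P.~Ziegler, \emph{Mirror symmetry for moduli spaces of Higgs bundles via $p$-adic integration}, Invent. Math. \textbf{221} (2020), 505--596.

\bibitem{GLM} S.~Gusein-Zade, I.~Luengo, and A.~Melle-Hern\'andez, \emph{On generating series of classes of equivariant Hilbert schemes of fat points}, \texttt{arXiv:0905.1779}.

\bibitem{HT} B.~Hassett and Y.~Tschinkel, \emph{Hodge theory and Lagrangian planes on generalized Kummer fourfolds}, Mosc. Math. J. \textbf{13} (2013), 33--56.

\bibitem{HuybrechtsK3} D.~Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge University Press, 2016.

\bibitem{HuybrechtsCubic} D.~Huybrechts, \emph{The K3 category of a cubic fourfold}, Compos. Math. \textbf{153} (2017), 586--620.

\bibitem{HM} D.~Huybrechts and D.~Mattei, \emph{The special Brauer group and twisted Picard varieties}, \texttt{arXiv:2310.04032}.

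\bibitem{HS} D.~Huybrechts and P.~Stellari, \emph{Equivalences of twisted K3 surfaces}, Math. Ann. \textbf{332} (2005), 901--936.

\bibitem{deJong} A.~J.~de Jong, \emph{The period-index problem for the Brauer group of an algebraic surface}, Duke Math. J. \textbf{123} (2004), 71--94.

\bibitem{KMO} L.~Kamenova, G.~Mongardi, and A.~Oblomkov, \emph{Fixed loci of symplectic automorphisms of $K3^{[n]}$ and $n$-Kummer type manifolds}, \texttt{arXiv:2308.14692}.

\bibitem{Katz} N.~Katz, \emph{$E$-polynomials, zeta-equivalence, and polynomial-count varieties}, appendix to T.~Hausel and F.~Rodriguez-Villegas, Invent. Math. \textbf{174} (2008), 555--624.

\bibitem{Lichtenbaum} S.~Lichtenbaum, \emph{Duality theorems for curves over $p$-adic fields}, Invent. Math. \textbf{7} (1969), 120--136.

\bibitem{MarkmanTorelli} E.~Markman, \emph{A survey of Torelli and monodromy results for holomorphic-symplectic varieties}, \texttt{arXiv:1101.4606}.

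\bibitem{MarkmanLag} E.~Markman, \emph{Lagrangian fibrations of holomorphic-symplectic varieties of $K3^{[n]}$-type}, Algebraic and complex geometry, Springer, 2014, pp.~241--283.

\bibitem{Mukai} S.~Mukai, \emph{Symplectic structure of the moduli space of sheaves on an abelian or K3 surface}, Invent. Math. \textbf{77} (1984), 101--116.

\bibitem{Pagano} L.~Pagano, \emph{Motivic zeta function of the Hilbert schemes of points on a surface}, \texttt{arXiv:2012.07026}.

\bibitem{Serre} J.-P.~Serre, \emph{Local fields}, Graduate Texts in Mathematics, vol.~67, Springer, 1979.

\bibitem{WY} M.~M.~Wood and T.~Yasuda, \emph{Mass formulas for local Galois representations and quotient singularities I}, Int. Math. Res. Not. (2015), 12590--12619.

\bibitem{Yasuda} T.~Yasuda, \emph{The wild McKay correspondence and $p$-adic measures}, J. Eur. Math. Soc. \textbf{19} (2017), 3709--3743.

\bibitem{Yoshioka} K.~Yoshioka, \emph{Moduli spaces of twisted sheaves on a projective variety}, Adv. Stud. Pure Math., vol.~45, 2006, pp.~1--30.

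\end{thebibliography}

\end{document}
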